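\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[A direct proof of the global Birkhoff decomposition]
{A Direct Proof of the Global Birkhoff Decomposition in Almost Split Real Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brander showed that, for a compact Lie group, every loop in the associated almost split real form of the loop group has a Birkhoff splitting. We give a short proof which assumes no factorization theorem. The factors are found by solving one linear equation. Their analytic dependence on the loop, and the homotopy type of the real form, follow from the resulting formula.
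\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a compact connected Lie group with Lie algebra $\g$. We realize $G$ as a subgroup of $U(n)$. Its complexification is then the closed complex Lie subgroup $G^\C=G\exp(i\g)$ of $GL(n,\C)$, and $G$ is the fixed set in $G^\C$ of $\rho(a)=(a^*)^{-1}$, where $a^*$ is the conjugate transpose (see \cite[Chapter III]{btd}).

Fix $s>1/2$, and write $\Lambda G^\C$ for the group of maps $\mathbb{S}^1\to G^\C$ of Sobolev class $H^s$. The circle divides the Riemann sphere into open discs $\D^+\ni 0$ and $\D^-\ni\infty$, and the boundary values of holomorphic maps $\D^\pm\to G^\C$ form subgroups $\Lambda^\pm G^\C$. For either sign $\varepsilon=\pm1$ there is an \emph{almost split real form}
\[
\hh:=\{x\in\Lambda G^\C \mid x(\lambda)=\rho(x(\varepsilon\bar\lambda))\},
\]
whose constant loops are the elements of $G$. Put $\hh^\pm:=\hh\cap\Lambda^\pm G^\C$, and define $\hh^+_*\subset\hh^+$ and $\hh^-_*\subset\hh^-$ by the normalizations $x(0)=I$ and $x(\infty)=I$.

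A general element of $\Lambda G^\C$ does not lie in $\Lambda^-G^\C\cdot\Lambda^+G^\C$. Its Birkhoff factorization \cite{ps} has a middle term, a homomorphism from $\mathbb{S}^1$ into a maximal torus. Brander \cite{brander} discovered that this term is always trivial on $\hh$. His theorem makes the dressing action global for many integrable systems, and it is used in the construction of pseudospherical surfaces \cite{ds,kobayashi}.

\subsection{Results}
The purpose of this note is to give an elementary proof of that theorem.

\begin{theorem}[{\cite[Theorem 1]{brander}}]\label{thm1}
Multiplication is a real analytic diffeomorphism from $\hh^-_*\times\hh^+$ onto $\hh$. Moreover, $\hh$ deformation retracts onto $G$, and is therefore connected.
\end{theorem}

In \cite{brander}, $G$ is also assumed to be semisimple, which we do not need. We will show that the factors of $x=x_-x_+$ are
\begin{equation}\label{formula}
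x_-=xu,\qquad x_+=u^{-1},
\end{equation}
where $u$ is the unique $H^s$ matrix function of the form $\sum_{k\geq0}u_k\lambda^k$ such that $xu-I$ contains only negative powers of $\lambda$. The tools are the Fredholm alternative, Haar measure and the Weierstrass approximation theorem.

The proof occupies Section \ref{sec2}. For completeness, Section \ref{sec3} derives the Iwasawa-type decomposition which accompanies Theorem \ref{thm1} in \cite{brander}. To state it, let $\hat\tau$ be an involution of $\Lambda G^\C$ of the second kind which preserves $\hh$. Thus $(\hat\tau x)(\lambda)$ is $\tau(x(\pm\lambda^{-1}))$ or $\tau(x(\pm\bar\lambda^{-1}))$, where the involution $\tau$ of $G^\C$ is holomorphic or antiholomorphic respectively. Fixed point subgroups are indicated by subscripts.

\begin{theorem}[{\cite[Theorem 2]{brander}}]\label{thm2}
Each $x\in\hh$ is a product $zy$ with $z\in\hh_{\hat\tau}$ and $y\in\hh^+$. The coset $zG_\tau\in\hh_{\hat\tau}/G_\tau$ is determined by $x$, and is a real analytic function of $x$.
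\end{theorem}

\subsection{Earlier work}
The proof in \cite{brander} starts from the full Birkhoff theorem of Pressley and Segal, for $GL(n,\C)$ and for semisimple $G^\C$, including the analytic product structure of the big cell. A positivity argument then excludes the nontrivial middle terms, and a result of Brander and Dorfmeister \cite{bd} places the factors in $\hh$. Kilian \cite{kilian} takes the same route for analytic loops in $SL(2,\C)$. In both cases the existence of the factors is imported from the Birkhoff theorem.

The ideas used below have the following sources. The link between factorization and Toeplitz operators is classical \cite{cg,ps}. Proving injectivity by Schwarz reflection, and then solvability by Fredholm theory, is the method of Zhou's vanishing lemma \cite[Theorem 9.3]{zhou}; see \cite[Theorem 2.4]{bm} for an application to a contour containing a circle. For $G=U(n)$ and sufficiently regular loops, the existence of the splitting can be deduced from that lemma. The positivity behind it is the same as in \cite{brander}, from which we also take the retraction by rescaling $\lambda$. Averaging over $G$ to produce $G^\C$-invariant functions is Weyl's unitary trick.

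Three observations make the present proof short. First, since $\hh$ is a group, injectivity holds for $x$ and $x^{-1}$ together, so no index has to be computed. Second, the identity (\ref{key}) which gives injectivity also shows that the factors are invertible and satisfy the reality condition. Third, averaging shows directly that the factors take values in $G^\C$. Thus middle terms, maximal tori and the Birkhoff theorem for $G^\C$ never appear.

\section{Proof of Theorem \ref{thm1}}\label{sec2}
Let $A$ be the algebra of $n\times n$ matrix functions $f=\sum_{k\in\mathbb Z} f_k\lambda^k$ on $\mathbb{S}^1$ with
\[
\|f\|^2:=\sum_k(1+k^2)^s|f_k|^2<\infty .
\]
Since $s>1/2$, these series converge absolutely and multiplication in $A$ is continuous. Let $A^+$ and $A^-$ be the closed subalgebras in which only powers $k\geq0$, respectively $k\leq0$, occur. Their elements extend holomorphically to $\D^\pm$, continuously up to the boundary, and $A^+\cap A^-$ consists of the constants. Let $P:A\to A^+$ be the projection which deletes the negative powers.

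The operation
\[
f^\dagger(\lambda):=f(\varepsilon\bar\lambda)^*=\sum_k\varepsilon^kf_k^*\lambda^k
\]
reverses products and preserves $A^+$ and $A^-$. A loop $x\in\Lambda G^\C$ belongs to $\hh$ precisely when $x^\dagger x=I$.

Suppose that $x\in\hh$, $u\in A^+$ and $v:=xu\in A^-$. Then $v^\dagger v=u^\dagger x^\dagger xu=u^\dagger u$ lies in $A^+\cap A^-$, so it is constant:
\begin{equation}\label{key}
u^\dagger u=v^\dagger v=v(\infty)^*\,v(\infty).
\end{equation}
We use this identity twice, with $v(\infty)=0$ and with $v(\infty)=I$.

\begin{lemma}\label{toeplitz}
For $x\in\hh$, the operator $T_x:A^+\to A^+$, $T_xu:=P(xu)$, is invertible.
\end{lemma}

\begin{proof}
If $T_xu=0$, then $v=xu$ lies in $A^-$ and vanishes at $\infty$, so $u^\dagger u=0$ by (\ref{key}). If $u$ had a first nonzero coefficient $u_k$, the coefficient of $\lambda^{2k}$ in $u^\dagger u$ would be $\varepsilon^ku_k^*u_k\neq0$. Hence $u=0$. Thus $T_x$ is injective, and so is $T_{x^{-1}}$, because $x^{-1}\in\hh$.

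For $f\in A$, define $K_f:A^+\to A$ by $K_fu:=(1-P)(fu)$. This operator has finite rank if $f$ is a Laurent polynomial, and it depends continuously on $f$ in the operator norm. Laurent polynomials are dense in $A$, so every $K_f$ is compact. Now
\[
T_xT_{x^{-1}}u=u-P(x\,K_{x^{-1}}u).
\]
The Fredholm alternative says that an injective operator on a Banach space which differs from the identity by a compact operator is invertible. So $T_xT_{x^{-1}}$ is invertible, and the injective operator $T_x$ has a bounded right inverse.
\end{proof}

\begin{proposition}\label{factors}
Let $x\in\hh$, $u:=T_x^{-1}I$ and $v:=xu$. Then $u\in\hh^+$ and $v\in\hh^-_*$.
\end{proposition}

\begin{proof}
The equation $Pv=I$ says that $v\in A^-$ and $v(\infty)=I$. By (\ref{key}),
\begin{equation}\label{real}
u^{-1}=u^\dagger\in A^+,\qquad v^{-1}=v^\dagger\in A^-,
\end{equation}
and these relations hold throughout the respective closed discs. It only remains to show that $u$ and $v$ take their values in $G^\C$. (For $G=U(n)$ we are already done.)

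Let $p(a)$ be a polynomial in the entries of $a$ and $a^{-1}$, for $a\in GL(n,\C)$. Its average with respect to Haar measure,
\[
F(a):=\int_G p(ga)\,dg,
\]
is a polynomial of the same kind, and $F(ha)=F(a)$ for $h\in G$. The same then holds for $h\in G^\C=G\exp(i\g)$, because for $g\in G$ and $X\in\g$ the entire function $z\mapsto F(ge^{zX}a)$ is constant on $\R$. Hence $F(v)=F(xu)=F(u)$ on $\mathbb{S}^1$. By (\ref{real}), $F(u)$ contains no negative powers of $\lambda$ and $F(v)$ no positive ones. So each is constant on its disc, with value $F(v(\infty))=F(I)$.

Now let $a$ be a value of $u$ or $v$ at a point of the line $\lambda=\varepsilon\bar\lambda$. Then $a\in U(n)$ by (\ref{real}), and we have shown that
\[
\int_G p(ga)\,dg=\int_G p(g)\,dg .
\]
On $U(n)$ the functions $p$ are the polynomials in the matrix entries and their conjugates. By the Weierstrass approximation theorem, the equality therefore holds for every continuous function $p$ on $U(n)$. Taking $p$ to be the distance from $G$ gives $a\in G$.

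Consequently, the holomorphic maps from $\D^\pm$ to the complex manifold $GL(n,\C)/G^\C$ induced by $u$ and $v$ are equal to the base point along an interval. By the identity theorem and continuity, they are equal to it on the closed discs.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}:}
By Proposition \ref{factors}, every $x\in\hh$ has the splitting (\ref{formula}). It is unique because $\hh^-_*\cap\hh^+=\{I\}$. So multiplication is a bijection $\hh^-_*\times\hh^+\to\hh$, with inverse
\begin{equation}\label{inverse}
x\mapsto(x_-,x_+)=\bigl(x\,T_x^{-1}I,\ (T_x^{-1}I)^\dagger\bigr).
\end{equation}

The three groups carry their usual structures as real analytic submanifolds of $A$. Namely, near $I$ the logarithm identifies $\hh$ with a neighbourhood of $0$ in the closed real subspace of $\g^\C$-valued $X\in A$ with $X^\dagger=-X$. For $\hh^+$ and $\hh^-_*$ one intersects this subspace with $A^+$ and $\ker P$. Multiplication is analytic, being bilinear on $A$. The map (\ref{inverse}) is real analytic on a neighbourhood of $\hh$ in $A$, since $x\mapsto T_x$ and $\dagger$ are bounded real linear maps and inversion of operators is analytic. This proves the first assertion.

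For $0\leq t\leq1$, put $S_tf:=\sum_k t^{|k|}f_k\lambda^k$, so that $S_0f=f_0$. We have $\|S_t\|\leq1$, and $t\mapsto S_tf$ is continuous by dominated convergence, so $S_tf$ is jointly continuous in $t$ and $f$. On $A^+$ and $A^-$, $S_t$ is the substitution of $t\lambda$ and $\lambda/t$ for $\lambda$. As $t$ is real, it preserves $\hh^+$ and $\hh^-_*$. Hence
\begin{equation}\label{retraction}
(t,x)\mapsto(S_tx_-)(S_tx_+)
\end{equation}
is a continuous map $[0,1]\times\hh\to\hh$. Its value is $x$ at $t=1$ and $x_+(0)\in G$ at $t=0$, and it fixes the points of $G$ for all $t$. This is the required deformation retraction.
\qed

\begin{remark}
The proof is unchanged for the Wiener norm $\sum_k|f_k|$. The connectedness of $G$ was used only to conclude that $\hh$ is connected.
\end{remark}

\begin{remark}
Compactness enters Lemma \ref{toeplitz} through the fact that $a^*a=0$ implies $a=0$. It cannot be dropped: Brander's example $x=\operatorname{diag}(\lambda,\lambda^{-1})$ satisfies the reality condition for $SL(2,\R)$, and $T_x$ annihilates the constant $\operatorname{diag}(0,1)$.
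\end{remark}

\subsection{Generalization of Theorem \ref{thm1}}
The twisted version in \cite{brander} follows at once. Consider finitely many finite order automorphisms of the first kind which preserve $\hh$. Each has the form $(\hat\theta x)(\lambda)=\theta(x(\omega\lambda))$ or $\theta(x(\pm\bar\lambda))$, where $\omega$ is a root of unity and the automorphism $\theta$ of $G^\C$ is holomorphic or antiholomorphic respectively. Let $\widehat\hh\subset\hh$ be their common fixed point subgroup.

Each $\hat\theta$ preserves $\hh^-_*$ and $\hh^+$, and commutes with $S_t$ on these groups. By uniqueness, if it fixes $x$ then it fixes $x_-$ and $x_+$. Therefore (\ref{inverse}) restricts to a real analytic diffeomorphism
\[
\widehat\hh\to(\widehat\hh\cap\hh^-_*)\times(\widehat\hh\cap\hh^+),
\]
and (\ref{retraction}) restricts to a deformation retraction of $\widehat\hh$ onto $\widehat\hh\cap G$.

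\section{Proof of Theorem \ref{thm2}}\label{sec3}
We follow the method of Brander and Dorfmeister \cite{bd}, which is to split $w:=(\hat\tau x)^{-1}x$. By Theorem \ref{thm1} there is a unique expression
\[
w=w_-\,c\,w_+,\qquad w_\pm\in\hh^\pm_*,\quad c\in G,
\]
and its factors are real analytic in $x$. The involution $\hat\tau$ interchanges $\hh^+_*$ and $\hh^-_*$, and $\hat\tau w=w^{-1}$. Uniqueness therefore gives $w_-=(\hat\tau w_+)^{-1}$ and $\tau(c)=c^{-1}$.

We claim that $c=\tau(k)^{-1}k$ for some $k\in G$, which can locally be chosen real analytically in $x$. Suppose that $c$ and $c'=ce^X$ are both inverted by $\tau$, with $X\in\g$ small. Then $\tau(e^X)=ce^{-X}c^{-1}$. Taking logarithms and halving gives $\tau(e^{X/2})=ce^{-X/2}c^{-1}$, so that
\[
c'=\tau(e^{X/2})^{-1}\,c\,e^{X/2}.
\]
Thus $k$ solves the problem for $c$ if and only if $ke^{X/2}$ solves it for $c'$. The set of $x$ for which $k$ exists is therefore open and closed. It contains $I$, and $\hh$ is connected, so it is all of $\hh$. Since $X=\log(c^{-1}c')$ is analytic in $c'$, the claim follows.

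Put $y:=kw_+\in\hh^+$. Then $(\hat\tau x)^{-1}x=w=(\hat\tau y)^{-1}y$, which says that $z:=xy^{-1}$ is fixed by $\hat\tau$. By construction $z$ is locally a real analytic function of $x$. Finally, an element of $\hh_{\hat\tau}\cap\hh^+$ also lies in $\hh^-$, and so is constant. Hence $\hh_{\hat\tau}\cap\hh^+=G_\tau$, and the coset $zG_\tau$ depends only on $x$.
\qed

\end{document}
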